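\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\hat{A}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Convexity, signed A-discriminants and Viro's patchworking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viro's patchworking produces isotopy types of real hypersurfaces with prescribed exponents and coefficient signs, but in general it misses some of them. Deng, Rojas and Telek considered $n$-variate $(n+3)$-nomials that have one negative term, or whose positive and negative exponents are separated by a simplex. They proved that the signed reduced $A$-discriminant has at most two chambers and that, under a condition on the faces of the Newton polytope, patchworking misses nothing. We give an elementary proof, valid for any number of terms. The chambers are counted by comparing coefficients, and the isotopies are written down as shears and radial maps.

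\medskip
\emph{Keywords: exponential sum, signed support, convex function, Viro's patchworking, isotopy type}
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in real algebraic geometry is how much the exponents of a polynomial and the signs of its coefficients reveal about its positive zero set. These data form the \emph{signed support} $(\cA,\eps)$. Viro's patchworking \cite{Viro}, which grew out of work on Hilbert's 16th problem, turns a signed support and a height function into a polyhedral hypersurface that is isotopic to the zero set for suitable coefficients.

To decide whether all isotopy types arise in this way, one usually studies discriminants. The $A$-discriminants of the Newton polytope and of its faces cut the coefficient space into chambers, on each of which the isotopy type is constant \cite{GKZ,RR,BHT}. If $\cA$ consists of $n+k+1$ points spanning $\R^n$ affinely, then factoring out rescalings leaves the \emph{signed reduced $A$-discriminant} $\Gamma\subseteq\R^k$ of Rojas and Rusek \cite{RR}. Already for $n=k=2$ there are isotopy types that patchworking does not reach \cite{FNR,BHT}.

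Deng, Rojas and Telek \cite{DRT} found two conditions that exclude this behavior: either there is exactly one negative exponent vector, or the two signs are separated by a simplex (see Section~\ref{Sec:Convex}). Their main result, stated in \cite[Theorems 4.12 and 4.13, Corollary 4.14]{DRT}, makes three assertions under either condition. First, the Hessian at every singular zero is definite. Second, for $k=2$ the complement of $\Gamma$ has at most two connected components. Third, if $k=2$ and every proper face has a non-trivial separating hyperplane, then every smooth zero set is isotopic to a signed tropical hypersurface. Their proof parametrizes the plane curve $\Gamma$, excludes cusps using a theorem of Forsg{\aa}rd \cite{For}, excludes self-intersections, and applies the Jordan--Brouwer theorem. The third assertion is then deduced from the constancy of the isotopy type on chambers and from Viro's theorem.

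Our aim is to prove the three assertions without any of these tools, and for every $k$ (Theorems~\ref{Thm:Hessian}, \ref{Thm:Chambers} and~\ref{Thm:Patchworking}). Up to sign, the functions in question become convex in suitable coordinates. Hence a function with a singular zero is nonnegative, and increasing all its coefficients removes all its zeros. This observation alone bounds the number of chambers. Independently of the count, we show that a smooth nonempty zero set is a graph over a hyperplane or, in the new coordinates, the boundary of a convex body, and we give heights for which the tropical hypersurface has the same shape. Beyond basic calculus and convexity, we use only Stiemke's theorem on linear inequalities.

The change of coordinates is due to Feliu and Telek \cite[Section 4]{FT}, and rests on convexity criteria for monomials of Maranas and Floudas \cite{MF}. In \cite{FT} it is used to show that the set where the function is negative is connected, and in \cite{DRT} it is used to determine the Hessian. Thus our proof of the first assertion is essentially the known one. Moving along the normal of a separating hyperplane also comes from \cite[Section 3]{FT}. The closest precedents for our comparison of coefficients are the work of Wang \cite{Wang} on one negative term, and of Feliu, Ferrer and Telek \cite{FFT} on nonseparable signed supports with negative exponents in the interior. For such supports, it is shown in \cite{FFT} that singular functions are sums of nonnegative circuits, and that the path obtained by scaling the negative coefficients meets the discriminant exactly once. What we add is the direct passage from nonnegativity to the number of chambers (Section~\ref{Sec:Chambers}) and to the isotopy types (Section~\ref{Sec:Patchworking}).

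Section~\ref{Sec:Further} is not needed for these theorems. It shows that the same count of chambers also yields the two related criteria \cite[Theorems 4.10 and 4.11]{DRT}. We do not revisit the results of \cite{DRT} on discriminant curves with cusps.

\subsection*{Notation}
We write $v\cdot w$ for the scalar product, $v^\perp$ for the linear hyperplane orthogonal to $v\neq0$, and $\inte$ and $\Conv$ for interior and convex hull. The map $\Log|\cdot|$ applies $\log|\cdot|$ to each coordinate. Faces of polytopes are nonempty.

\section{Preliminaries}

\subsection{Exponential sums and separating hyperplanes}
A \emph{signed support} consists of a finite set $\cA\subseteq\R^n$ and a vector $\eps\in\{\pm1\}^\cA$. It is \emph{full-dimensional} if $\cA$ spans $\R^n$ affinely. Put $\cA_\pm=\{\alpha\in\cA\mid\eps_\alpha=\pm1\}$, and let $\R^\cA_\eps$ be the open orthant of vectors with sign vector $\eps$. For $c\in\R^\cA_\eps$ set
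\[ f_c(x)=\sum_{\alpha\in\cA}c_\alpha e^{\alpha\cdot x},\qquad Z(f_c)=\{x\in\R^n\mid f_c(x)=0\}. \]
A zero of $f_c$ is \emph{singular} if the gradient vanishes there, and $Z(f_c)$ is \emph{smooth} if no zero is singular. Let $\hA$ be the matrix with columns $(1,\alpha)$, $\alpha\in\cA$. Then the origin is a singular zero of $f_c$ exactly when $\hA c=0$.

An affine function $\ell$ \emph{separates} a subset $S\subseteq\cA$ if $\eps_\alpha\ell(\alpha)\geq0$ for all $\alpha\in S$. If moreover $\ell$ is non-constant and does not vanish on all of $S$, then $\{\ell=0\}$ is a \emph{non-trivial separating hyperplane} of $S$.

Stiemke's theorem \cite{Stiemke} says that for a real matrix $M$, either some vector $M^\top w$ is nonnegative and nonzero, or $Mu=0$ for some vector $u$ with all entries positive. As in \cite[Proposition 3.2]{DRT}, we apply it to $M=\hA\diag(\eps)$, where it reads as follows.

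\begin{lemma}[Stiemke]\label{Lemma:Stiemke}
If every affine function separating $\cA$ vanishes on $\cA$, then there is $c\in\R^\cA_\eps$ such that the origin is a singular zero of $f_c$.
\end{lemma}

\subsection{Signed tropical hypersurfaces and isotopies}
For a vector of heights $h\in\R^\cA$, the \emph{signed tropical hypersurface} is
\begin{equation}\label{Eq:Trop}
\Trop_\eps(\cA,h)=\Big\{x\in\R^n\;\Big|\;\max_{\alpha\in\cA_+}(\alpha\cdot x+h_\alpha)=\max_{\alpha\in\cA_-}(\alpha\cdot x+h_\alpha)\Big\},
\end{equation}
with $\max\emptyset=-\infty$. Patchworking uses \emph{generic} heights, those that induce a regular triangulation of $\cA$. We only need to know that they are dense in $\R^\cA$.

Two subsets of an open set $\Omega\subseteq\R^n$ are \emph{isotopic in $\Omega$} if there is a continuous family of homeomorphisms $H_t$ of $\Omega$, $t\in[0,1]$, such that $H_0$ is the identity and $H_1$ maps the first set onto the second. For $\Omega=\R^n$ we say \emph{isotopic}. We use two standard examples.

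\begin{lemma}\label{Lemma:Isotopy}
\begin{itemize}
\item[(i)] If $\sigma\colon v^\perp\to\R$ is continuous, then its graph $\{z+\sigma(z)v\mid z\in v^\perp\}$ is isotopic to $v^\perp$.
\item[(ii)] If $D_0,D_1\subseteq\Omega$ are compact convex sets with a common interior point, then $\partial D_0$ and $\partial D_1$ are isotopic in $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take $H_t(z+sv)=z+(s-t\sigma(z))v$. For (ii), place the origin at the common interior point. The radial functions $r_0,r_1$ of $D_0,D_1$ are positive and continuous on the unit sphere. Choose $\theta>1$ with $\theta D_0\cup\theta D_1\subseteq\Omega$. On each ray from the origin, let $H_t$ fix $0$, send $r_0$ to $(1-t)r_0+tr_1$, fix all points from $\theta\max(r_0,r_1)$ on, and interpolate linearly in between.
\end{proof}

\subsection{Signed reduced $A$-discriminant}
The \emph{codimension} of $\cA$ is $k=\dim\ker\hA$. Let $B$ be a \emph{Gale dual matrix}, that is, a matrix whose columns form a basis of $\ker\hA$. Then $B^\top\colon\R^\cA\to\R^k$ is onto, and its kernel consists of the restrictions of affine functions to $\cA$. The \emph{signed $A$-discriminant} and its \emph{reduced} version are
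\[ \nabla=\{c\in\R^\cA_\eps\mid f_c\text{ has a singular zero}\},\qquad \Gamma=\Gamma_\eps(A,B)=B^\top\Log|\nabla|. \]
If $c,c'\in\R^\cA_\eps$ have the same image under $B^\top\Log|\cdot|$, then $f_{c'}(x)=e^af_c(x+v)$ for some $a$ and $v$. Therefore, for $c\in\R^\cA_\eps$,
\begin{equation}\label{Eq:Saturated}
c\in\nabla\iff B^\top\Log|c|\in\Gamma.
\end{equation}
A connected component of $\R^k\setminus\Gamma$ is an \emph{outer chamber} if, for some generic $h$, it contains $sB^\top h$ for all large $s$.

Replacing $\eps$ and $c$ by $-\eps$ and $-c$ does not change $Z(f_c)$, $\Trop_\eps(\cA,h)$, $\Gamma$, or the separating hyperplanes.

\section{Signed supports with convex coordinates}\label{Sec:Convex}

In this section we recall the two conditions of \cite{DRT} and isolate the property they share. Let $P\subseteq\R^n$ be a simplex with affinely independent vertices $\mu_0,\dots,\mu_n$. Write points in barycentric coordinates, as $\sum_ja_j\mu_j$ with $\sum_ja_j=1$. The \emph{negative vertex cone} $P^{-,i}$ is given by $a_j\leq0$ for all $j\neq i$, and $P^-$ is the union of these $n+1$ cones. The conditions are:
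\begin{itemize}
\item[(N)] $\cA$ is full-dimensional and $\cA_-$ has exactly one element.
\item[(S)] For some $n$-simplex $P$ we have $\cA_+\subseteq P$, $\cA_-\subseteq P^-$ and $\cA\cap\inte(P\cup P^-)\neq\emptyset$.
\end{itemize}

We call $(\cA,\eps)$ \emph{convexifiable} if there are a vector $\beta\in\R^n$, an open convex set $\Omega\subseteq\R^n$ and a diffeomorphism $\Phi\colon\Omega\to\R^n$ such that all the functions
\[ m_\alpha(y)=\eps_\alpha e^{(\alpha-\beta)\cdot\Phi(y)},\qquad\alpha\in\cA, \]
are convex. This property passes to subsets of $\cA$. It implies that for each $c\in\R^\cA_\eps$ the function
\[ g_c(y)=e^{-\beta\cdot\Phi(y)}f_c(\Phi(y))=\sum_{\alpha\in\cA}|c_\alpha|\,m_\alpha(y) \]
is convex.

\begin{lemma}\label{Lemma:Nonneg}
If $(\cA,\eps)$ is convexifiable and $c\in\nabla$, then $f_c\geq0$ on $\R^n$.
\end{lemma}

\begin{proof}
A singular zero of $f_c$ gives a critical point of $g_c$ with value $0$. A critical point of a convex function is a global minimum.
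\end{proof}

\begin{lemma}[cf.\ \cite{FT,MF}]\label{Lemma:Convex}
Under {\rm(N)} the signed support $(\cA,\eps)$ is convexifiable, and under {\rm(S)} so is $(\cA,-\eps)$.
\end{lemma}

\begin{proof}
Under (N), let $\beta$ be the negative exponent vector and let $\Phi$ be the identity.

Under (S), let $\beta=\mu_0$, let $\Omega=\R^n_{>0}$, and let $\Phi$ be the inverse of the map given by $y_j=e^{(\mu_j-\mu_0)\cdot x}$. If $\alpha$ has barycentric coordinates $a_0,\dots,a_n$, then $e^{(\alpha-\beta)\cdot x}=y_1^{a_1}\cdots y_n^{a_n}$. The second derivative of this monomial at $y$ in the direction $(y_1v_1,\dots,y_nv_n)$ is the monomial times
\[ Q=\Big(\sum_{j=0}^na_jv_j\Big)^2-\sum_{j=0}^na_jv_j^2,\qquad\text{where }v_0=0. \]
Since $\sum_ja_j=1$, subtracting the same number from $v_0,\dots,v_n$ does not change $Q$. Subtracting $\bar v=\sum_ja_jv_j$ or $v_i$, we find
\begin{equation}\label{Eq:Q}
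\begin{aligned}
Q&=-\sum_{j}a_j(v_j-\bar v)^2\leq0&&\text{if }\alpha\in P,\\
Q&\geq\sum_{j\neq i}|a_j|(v_j-v_i)^2\geq0&&\text{if }\alpha\in P^{-,i}.
\end{aligned}
\end{equation}
So the monomial is concave for $\alpha\in\cA_+$ and convex for $\alpha\in\cA_-$.
\end{proof}

The same computation gives the assertion on Hessians. It is not used in Sections~\ref{Sec:Chambers} and~\ref{Sec:Patchworking}.

\begin{thm}\label{Thm:Hessian}
Let $c\in\R^\cA_\eps$ and let $x$ be a singular zero of $f_c$. Then $\Hess_{f_c}(x)$ is positive definite under {\rm(N)} and negative definite under {\rm(S)}.
\end{thm}

\begin{proof}
At a singular zero, the signature of the Hessian is unaffected by a positive factor or a change of coordinates. So we may consider $e^{-\beta\cdot x}f_c$ in the coordinates of Lemma~\ref{Lemma:Convex}. Under (N), its second derivative in a direction $v\neq0$ is $\sum_{\alpha\in\cA_+}c_\alpha((\alpha-\beta)\cdot v)^2e^{(\alpha-\beta)\cdot x}$. This is positive because the vectors $\alpha-\beta$ span $\R^n$.

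Under (S), some $\alpha\in\cA$ has no zero barycentric coordinate. For $n=1$ this holds because a singular zero requires at least three terms. For $n\geq2$, any point of $\cA\cap\inte(P\cup P^-)$ will do: a point with a zero coordinate can be perturbed to have two positive coordinates and a negative one, which puts it outside $P\cup P^-$. For this $\alpha$, \eqref{Eq:Q} gives $Q\neq0$ whenever $v\neq0$. Thus all terms are concave, and one has a negative definite Hessian.
\end{proof}

\section{A-discriminants with at most two chambers}\label{Sec:Chambers}

The goal of this section is to count chambers by comparing coefficients. If $c,h\in\R^\cA_\eps$ and $c'_\alpha=c_\alpha e^{h_\alpha}$, then $c'_\alpha>c_\alpha$ for all $\alpha$. Hence
\begin{equation}\label{Eq:Increase}
f_{c'}>f_c\ \text{ on }\R^n,\qquad B^\top\Log|c'|=B^\top\Log|c|+B^\top h.
\end{equation}
So increasing the coefficients corresponds to adding a vector of $K=B^\top\R^\cA_\eps$. Since $B^\top$ is onto, $K$ is a nonempty open convex cone in $\R^k$.

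\begin{lemma}\label{Lemma:Cone}
If $k\geq1$ and $\Gamma\cap(\Gamma+K)=\emptyset$, then $\R^k\setminus\Gamma$ has at most two connected components, and each is an unbounded outer chamber.
\end{lemma}

\begin{proof}
The complement of $\Gamma$ is the union of $U=\Gamma+K$ and $L=\R^k\setminus(\Gamma\cup U)$. From $(\Gamma\cup U)+K\subseteq U$ we get
\[ U+K\subseteq U\qquad\text{and}\qquad L-K\subseteq L. \]
Choose a generic $h\in\R^\cA_\eps$ with $w=B^\top h\neq0$, and let $p\in U$. Since $K$ is an open cone containing $w$, we have $sw-p\in K$ for all large $s$. The segment from $p$ to $sw$ then lies in $U$. Any two points of $U$ can thus be joined through a common point $sw$. So $U$ is connected and, unless it is empty, contains $sw$ for all large $s$. The same argument applies to $L$, with $-K=B^\top\R^\cA_{-\eps}$ in place of $K$.
\end{proof}

\begin{thm}\label{Thm:Chambers}
Let $(\cA,\eps)$ be a signed support of codimension $k\geq1$ satisfying {\rm(N)} or {\rm(S)}. Then $\R^k\setminus\Gamma_\eps(A,B)$ has at most two connected components, and each is an unbounded outer chamber.
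\end{thm}

\begin{proof}
By Lemma~\ref{Lemma:Convex} we may assume that $(\cA,\eps)$ is convexifiable. For $c\in\nabla$ and $c'$ as in \eqref{Eq:Increase}, Lemma~\ref{Lemma:Nonneg} gives $f_{c'}>f_c\geq0$, so $c'\notin\nabla$. By \eqref{Eq:Saturated}, this says that $\Gamma\cap(\Gamma+K)=\emptyset$. Now apply Lemma~\ref{Lemma:Cone}.
\end{proof}

\section{Isotopy types via patchworking}\label{Sec:Patchworking}

In this section we compare $Z(f_c)$ with a signed tropical hypersurface directly. We work under the hypothesis of \cite[Corollary 4.14]{DRT}:
\begin{itemize}
\item[(F)] $\cA$ is full-dimensional, and $\cA\cap F$ has a non-trivial separating hyperplane for every proper face $F$ of $\Conv(\cA)$.
\end{itemize}
We first show that this leaves only two configurations.

\begin{lemma}\label{Lemma:Dichotomy}
Let $(\cA,\eps)$ be a convexifiable signed support that satisfies {\rm(F)}, with $\cA_+$ and $\cA_-$ nonempty. Then one of the following holds.
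\begin{itemize}
\item[(a)] Some affine function $\ell$ separates $\cA$ and takes both positive and negative values on $\cA$, and every $\alpha\in\cA$ with $\ell(\alpha)=0$ lies in $\Conv(\cA_+)$.
\item[(b)] $\cA_-\subseteq\inte\Conv(\cA_+)$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the affine functions separating $\cA$, including the zero function, choose $\ell$ so that $\cA_0=\{\alpha\in\cA\mid\ell(\alpha)=0\}$ is as small as possible. If $\cA_0$ is empty, then (a) holds, so assume that it is not. Every affine function $\ell'$ separating $\cA_0$ vanishes on $\cA_0$, since otherwise $\ell+\delta\ell'$ would separate $\cA$ with fewer zeros for small $\delta>0$. By Lemmas~\ref{Lemma:Stiemke} and~\ref{Lemma:Nonneg}, some exponential sum with support $\cA_0$ and the given signs is nonnegative. The term of a vertex of $\Conv(\cA_0)$ dominates this sum far along a suitable ray. Hence all vertices of $\Conv(\cA_0)$ lie in $\cA_+$. If $\ell$ takes both signs on $\cA$, this proves (a).

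Otherwise $\cA_0$ is the intersection of $\cA$ with a face of $\Conv(\cA)$. By (F) this face is not proper, so $\cA_0=\cA$ and all vertices of $\Conv(\cA)$ lie in $\cA_+$. Suppose that $\alpha\in\cA_-$ lies in the relative interior of a proper face $F$. A function separating $\cA\cap F$ is nonnegative at the vertices of $F$ and nonpositive at $\alpha$, so it vanishes on $F$. This contradicts (F), and (b) follows.
\end{proof}

\begin{thm}\label{Thm:Patchworking}
Let $(\cA,\eps)$ be a signed support of any codimension that satisfies {\rm(F)} and one of {\rm(N)} and {\rm(S)}. If $c\in\R^\cA_\eps$ and $Z(f_c)$ is smooth, then $Z(f_c)$ is isotopic to $\Trop_\eps(\cA,h)$ for some generic $h\in\R^\cA$. Moreover, $Z(f_c)$ is empty, isotopic to a hyperplane, or isotopic to the boundary of an $n$-dimensional polytope.
\end{thm}

\begin{proof}
By Lemma~\ref{Lemma:Convex} we may assume that $(\cA,\eps)$ is convexifiable. If all signs agree, both sets are empty. Otherwise we are in one of the two cases of Lemma~\ref{Lemma:Dichotomy}. We will only impose strict inequalities on $h$, so it can be chosen generic.

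Call $\alpha\in\cA_-$ \emph{low} if $h_\alpha$ is smaller than all heights on $\cA_+$. If $\alpha$ is low and lies in $\Conv(\cA_+)$, then $\alpha\cdot x+h_\alpha$ is everywhere smaller than the left-hand maximum in \eqref{Eq:Trop}. Such an $\alpha$ can be deleted without changing $\Trop_\eps(\cA,h)$.

\medskip
\emph{Case} (a). Make all negative exponent vectors low, and delete from \eqref{Eq:Trop} those with $\ell(\alpha)=0$. Write $\ell(\alpha)=v\cdot\alpha-a$, and $x=z+sv$ with $z\in v^\perp$. Then $Z(f_c)$ and $\Trop_\eps(\cA,h)$ are the zero sets of
\[ \sum_{\alpha\in\cA}c_\alpha e^{\alpha\cdot z+s\ell(\alpha)}\qquad\text{and}\qquad\max_{\alpha\in\cA_+}\big(\alpha\cdot z+h_\alpha+s\ell(\alpha)\big)-\max_{\ell(\alpha)<0}\big(\alpha\cdot z+h_\alpha+s\ell(\alpha)\big). \]
Since $\ell$ separates $\cA$ and takes both signs on it, both functions increase strictly in $s$ from $-\infty$ to $+\infty$. Each therefore has a unique zero $s$ for every $z$. By continuity and strict monotonicity, this zero depends continuously on $z$. By Lemma~\ref{Lemma:Isotopy}(i), both sets are isotopic to $v^\perp$.

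\medskip
\emph{Case} (b). If $Z(f_c)$ is empty, make all negative exponent vectors low. Then $\Trop_\eps(\cA,h)$ is empty too. Otherwise $f_c$ changes sign, because its zeros are not singular. A translation of $x$ is an isotopy and preserves the signs of the coefficients, so we may assume $f_c(0)<0$. Give one $\gamma\in\cA_-$ a height larger than all heights on $\cA_+$, and make the other negative exponent vectors low. Then $Z(f_c)$ and $\Trop_\eps(\cA,h)$ are the boundaries of
\[ D_0=\{x\mid f_c(x)\leq0\}\qquad\text{and}\qquad D_1=\{x\mid\alpha\cdot x+h_\alpha\leq\gamma\cdot x+h_\gamma\text{ for all }\alpha\in\cA_+\}. \]
Both sets contain the origin in their interior. Both are compact, because (b) gives a $\delta>0$ with
\[ \max_{\alpha\in\cA_+}\alpha\cdot x\;\geq\;\max_{\alpha\in\cA_-}\alpha\cdot x+\delta\|x\|\qquad\text{for all }x\in\R^n. \]
In particular, $D_1$ is an $n$-dimensional polytope. Finally, $\Phi^{-1}(D_0)$ and $\Phi^{-1}(D_1)$ are convex: the first is defined by $g_c\leq0$, and the second by $e^{h_\alpha}m_\alpha+e^{h_\gamma}m_\gamma\leq0$ for $\alpha\in\cA_+$. Their boundaries are isotopic in $\Omega$ by Lemma~\ref{Lemma:Isotopy}(ii), and $\Phi$ carries this isotopy to $\R^n$.
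\end{proof}

\begin{ex}
Let $\cA_+=\{(1,1),(2,1),(1,2)\}$ and $\cA_-=\{(0,0),(4,0),(0,4),(-1,-1)\}$, so that $k=4$. The triangle spanned by the first three points of $\cA_-$ gives (S). Condition (F) holds because the boundary of $\Conv(\cA)$ contains no positive exponent vector. Hence $\R^4\setminus\Gamma$ has at most two components. After changing all signs we are in case (b), so every smooth curve $Z(f_c)$ is empty or a single oval.
\end{ex}

\section{Two further criteria}\label{Sec:Further}

We close by applying Lemma~\ref{Lemma:Cone} to signed supports that need not be convexifiable. The set $\cA_+$ has \emph{strict enclosing hyperplanes} with normal $v$ if there are $b\leq a$ such that the numbers $v\cdot\alpha$ lie in $[b,a]$ for $\alpha\in\cA_+$, while for $\alpha\in\cA_-$ they avoid $(b,a)$ and include values below $b$ and above $a$. The definition for $\cA_-$ is symmetric. The next statement is \cite[Theorem 4.11]{DRT}, where the chambers are counted for five terms. As in that paper, we restrict $f_c$ to two lines through a singular zero.

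\begin{prop}
Let $n=2$ and $k\geq1$, and suppose that both $\cA_+$ and $\cA_-$ have strict enclosing hyperplanes. Then the Hessian at every singular zero has eigenvalues of both signs, and $\R^k\setminus\Gamma$ has at most two connected components, each an unbounded outer chamber.
\end{prop}

\begin{proof}
Let $v$ and $w$ be the normals for $\cA_+$ and $\cA_-$. Let $x$ be a singular zero of $f_c$ and put $\lambda_\alpha=c_\alpha e^{\alpha\cdot x}$, so that $\hA\lambda=0$. For every smooth strictly convex function $\varphi$ on $\R$ we have
\[ \sum_{\alpha\in\cA}\lambda_\alpha\varphi(v\cdot\alpha)<0<\sum_{\alpha\in\cA}\lambda_\alpha\varphi(w\cdot\alpha). \]
Indeed, subtracting from $\varphi$ its secant over $[b,a]$, or its tangent if $a=b$, leaves the first sum unchanged and makes all its terms nonpositive and some negative. The second inequality is symmetric.

Taking $\varphi(t)=t^2$ gives the claim on the Hessian and shows that $v$ and $w$ are linearly independent. Taking $\varphi(t)=e^{st}$ gives $f_c(x+sv)\leq0\leq f_c(x+sw)$ for all $s$. If $x'$ is a singular zero of $f_{c'}$, then $f_{c'}\leq0\leq f_c$ at the point where the lines $x'+\R v$ and $x+\R w$ meet. By \eqref{Eq:Saturated} and \eqref{Eq:Increase}, it follows that $\Gamma\cap(\Gamma+K)=\emptyset$, and Lemma~\ref{Lemma:Cone} applies.
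\end{proof}

The last statement is \cite[Theorem 4.10]{DRT}. Here we do use the Horn--Kapranov parametrization \cite{Kap,RR}, and we check by hand the relation between its critical points and degenerate Hessians, which goes back to \cite{For}.

\begin{prop}\label{Prop:Codim2}
Let $k=2$, and suppose that $\Hess_{f_c}(x)$ is invertible for all $c\in\R^\cA_\eps$ and all singular zeros $x$ of $f_c$. Then $\R^2\setminus\Gamma$ has at most two connected components, each an unbounded outer chamber.
\end{prop}

\begin{proof}
Translating singular zeros to the origin shows that $\Gamma=B^\top\Log|C|$ for the planar cone $C=\ker\hA\cap\R^\cA_\eps$, which we may assume to be nonempty. Changing $B$ only changes linear coordinates on $\R^2$, so let its columns be generators $p,q$ of the two boundary rays of $C$. Then $K\subseteq\R^2_{>0}$, and $\Gamma$ is traced out by
\[ \xi(t)=\big(p\cdot\Log|\lambda|,\;q\cdot\Log|\lambda|\big),\qquad\lambda=p+tq,\quad t>0. \]
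We have $\xi_1'+t\xi_2'=\sum_\alpha q_\alpha=0$. Suppose that $\xi_2'(t)=0$. Then $\xi'(t)=B^\top(q_\alpha/\lambda_\alpha)_\alpha$ vanishes, so $q_\alpha/\lambda_\alpha=v\cdot\alpha+a$ for some $v$ and $a$. Here $v\neq0$, since $q$ and $\lambda$ are not proportional. But
\[ \Hess_{f_\lambda}(0)\,v=\sum_\alpha\lambda_\alpha(v\cdot\alpha)\alpha=\sum_\alpha(q_\alpha-a\lambda_\alpha)\alpha=0, \]
contrary to the hypothesis. Thus $\xi_1$ and $\xi_2$ are strictly monotone in opposite directions. Hence $\Gamma\cap(\Gamma+K)=\emptyset$, and Lemma~\ref{Lemma:Cone} applies.
\end{proof}

\begin{remark}
The introduction of \cite{DRT} speaks of exactly two components under (N) or (S) with $k=2$. This holds precisely when $\Gamma\neq\emptyset$. To see it, keep the notation above and let $J=\{\alpha\mid p_\alpha=0\}$. As $t\to0$, we have $\xi_2-\xi_1=\rho\log t+O(1)$ with $\rho=\sum_{\alpha\in J}q_\alpha$. If $\rho$ were zero, the indicator vector of $J$ would lie in $\ker B^\top$, so it would equal $(v\cdot\alpha+a)_\alpha$ with $v\neq0$. Then $v^\top\Hess_{f_\lambda}(0)\,v=\sum_\alpha\lambda_\alpha(v\cdot\alpha+a)^2=t\rho=0$, contradicting Theorem~\ref{Thm:Hessian}. The same argument applies as $t\to\infty$, with $p$ and $q$ exchanged. So $\xi_2-\xi_1$ is a homeomorphism onto $\R$, and $\Gamma$ is the graph of a continuous function over a whole line.
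\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{BHT} F.~Bihan, T.~Humbert and S.~Tavenas. New bounds for the number of connected components of fewnomial hypersurfaces. arXiv:2208.04590.

\bibitem{DRT} W.~Deng, J.~M.~Rojas and M.~L.~Telek. Viro's patchworking and the signed reduced A-discriminant. arXiv:2403.08497.

\bibitem{FFT} E.~Feliu, J.~Ferrer and M.~L.~Telek. Copositivity, discriminants and nonseparable signed supports. arXiv:2512.07373.

\bibitem{FT} E.~Feliu and M.~L.~Telek. On generalizing Descartes' rule of signs to hypersurfaces. \emph{Adv. Math.} 408, 2022. arXiv:2107.10002.

\bibitem{For} J.~Forsg{\aa}rd. Defective dual varieties for real spectra. arXiv:1710.02434.

\bibitem{FNR} J.~Forsg{\aa}rd, M.~Nisse and J.~M.~Rojas. New subexponential fewnomial hypersurface bounds. arXiv:1710.00481.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky. \emph{Discriminants, Resultants, and Multidimensional Determinants}. Birkh\"auser, 1994.

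\bibitem{Kap} M.~M.~Kapranov. A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map. \emph{Math. Ann.} 290:277--285, 1991.

\bibitem{MF} C.~D.~Maranas and C.~A.~Floudas. Finding all solutions of nonlinearly constrained systems of equations. \emph{J. Global Optim.} 7:143--182, 1995.

\bibitem{RR} J.~M.~Rojas and K.~Rusek. A-discriminants for complex exponents, and counting real isotopy types. arXiv:1612.03458.

\bibitem{Stiemke} E.~Stiemke. \"Uber positive L\"osungen homogener linearer Gleichungen. \emph{Math. Ann.} 76:340--342, 1915.

\bibitem{Viro} O.~Viro. Patchworking real algebraic varieties. arXiv:math/0611382.

\bibitem{Wang} J.~Wang. Nonnegative polynomials and circuit polynomials. arXiv:1804.09455.

\end{thebibliography}
}

\end{document}
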